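\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qp}{\mathbf Q_p}
\newcommand{\zp}{\mathbf Z_p}
\newcommand{\V}{\mathbf V}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gal}{\mathscr G}
\newcommand{\K}{\mathscr K}
\newcommand{\Hk}{\mathscr H}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\Sen}{\mathrm{Sen}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\crab}{\mathrm{crab}}
\newcommand{\univ}{\mathrm{univ}}
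\newcommand{\St}{\mathrm{St}}
\newcommand{\hSt}{\widehat{\mathrm{St}}}
\newcommand{\Rep}{\mathrm{Rep}_L(\delta)}
\newcommand{\Ban}{\mathrm{Ban}_L(\delta)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pas}{Pa\v{s}k\={u}nas}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}

\title[Completions of locally algebraic representations]
{De Rham representations and admissible completions of locally algebraic
representations of $\GL_2(\qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be an admissible unitary Banach representation of $\GL_2(\qp)$. We
decide in Galois terms when the locally algebraic vectors of $\Pi$ are dense,
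with no restriction on $p$, on the length of $\Pi$, or on its irreducible
subquotients. For finite length representations with supersingular factors we
also compute these vectors by $p$-adic Hodge theory. This settles two problems
raised in Dospinescu's paper on first-order deformations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}
Fix any prime $p$, a finite extension $L$ of $\qp$ and a unitary character
$\delta:\qp^*\to O_L^*$. Let $\Ban$ be the category of admissible unitary
$L$-Banach representations of $G=\GL_2(\qp)$ with central character $\delta$, and
let $\Rep$ be its subcategory of objects of finite length. We call $\Pi$ a
\emph{completion} if its space $\Pi^{\alg}$ of locally algebraic vectors is dense.
We assume that $\delta$ is locally algebraic, of weight $w(\delta)\in\mathbf Z$,
since otherwise $\Pi^{\alg}=0$.

Let $\V$ be Colmez's covariant functor to representations of
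$\Gal=\mathrm{Gal}(\overline{\mathbf Q}_p/\qp)$, and let $\chi$ be the cyclotomic
character, of Hodge--Tate weight $1$. If $\Pi$ has infinite length, then $\V(\Pi)$
is a Banach representation (\S\ref{ss:adm}). An absolutely irreducible $\Pi_0$ is
\emph{supersingular} if it is not a subquotient of a representation induced from
a unitary character of the torus. In that case $\V(\Pi_0)$ is absolutely
irreducible of dimension $2$ and determinant $\delta\chi$ \cite{Pa1,CDP}, and
$\Pi_0$ is a completion exactly when $\V(\Pi_0)$ is de Rham with distinct weights
\cite{Co1}.

The main theorem of \cite{Do} says that, for $p\geq5$, a self-extension
$\Pi\in\Rep$ of a supersingular completion is a completion if and only if
$\V(\Pi)$ is de Rham. The same paper records a theorem of \Pas: for $p\geq 5$,
every completion in $\Rep$ has de Rham image under $\V$ \cite[th.~1.7]{Do}. It
points out that the converse fails, and leaves open the problem of describing all
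completions in Galois terms. We solve this problem in the larger category $\Ban$.

\begin{definition}
A finite-dimensional representation of $\Gal$ is \emph{regular} if it is de Rham
and each of its Jordan--H\"older factors has a Hodge--Tate weight
$>\frac{w(\delta)+1}{2}$. For a Banach representation $V$, let $V^{\reg}$ be the
closure of the sum of its finite-dimensional regular subrepresentations. We call
$V$ regular if $V^{\reg}=V$.
\end{definition}

For a two-dimensional factor of determinant $\delta\chi$, the inequality says that
the two weights are distinct. If $\dim V<\infty$, then $V^{\reg}$ is the largest
regular subrepresentation of $V$. Write $F(\Pi)$ for the largest
finite-dimensional quotient of $\Pi$, and
$\hSt=\mathscr C(\mathbf P^1(\qp),L)/L$ for the continuous Steinberg
representation.

\begin{theorem}\label{main}
Let $p$ be any prime and let $\Pi\in\Ban$.

a) We have $\V(\overline{\Pi^{\alg}})=\V(\Pi)^{\reg}$.

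b) If $F(\Pi)=0$, then $\Pi$ is a completion if and only if $\V(\Pi)$ is regular.

c) In general, $\Pi$ is a completion if and only if there is an exact sequence
$$0\to\Pi\to\Pi^+\to\hSt\otimes F(\Pi)\to0$$
in $\Ban$ such that $F(\Pi^+)=0$ and $\V(\Pi^+)$ is regular.
\end{theorem}

\begin{remark}
a) The auxiliary $\Pi^+$ is needed. There are representations of length $2$ with
the same factors and the same image under $\V$, of which one is a completion and
the other is not (Remark~\ref{breuil}).

b) In finite length the test in c) is explicit. When $\V(\Pi)$ is regular,
Proposition~\ref{plus} constructs one $\Pi^+$. Then $\Pi$ is a completion if and
only if the resulting extension $\V(\Pi^+)$ of $F(\Pi)\otimes\chi$ by $\V(\Pi)$ is
de Rham.

c) Proposition~\ref{nocentre} reduces the case without a central character to
Theorem~\ref{main}.
\end{remark}

In finite length we also obtain a list of the completions. We say that
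$\Pi\in\Rep$ is \emph{of supersingular type} (resp.\ \emph{ordinary}) if all
(resp.\ none) of its factors are supersingular, $L$ being large enough. To a
finite-dimensional abelian representation $V$ of $\Gal$ is attached a continuous
parabolic induction $I(V)\in\Rep$ with $\V(I(V))=V$ (\S\ref{ss:ps}).

\begin{theorem}\label{list}
Up to a finite extension of $L$, the completions in $\Rep$ are exactly the direct
sums $\Pi'\oplus\Pi''$, where $\Pi'$ is of supersingular type with $\V(\Pi')$
regular, and $\Pi''$ is a subquotient of $I(V)$ for some regular abelian $V$. In
particular, every subquotient of a completion in $\Rep$ is a completion.
\end{theorem}

The closest earlier result after \cite{Do} is due to Colmez, Dospinescu and
Nizio\l{} \cite{CDN}, who extend the theorem of \cite{Do} beyond first order to
construct Kisin's rings of supercuspidal type. Locally algebraic vectors are also
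related to potentially semistable deformation rings by \Pas{} \cite{Pa2} and by Hu
and \Pas{} \cite{HP}, under hypotheses on the residual representation. We
therefore claim no novelty for the density criterion in supersingular type
(Proposition~\ref{ssdense}). We give a short proof of it, on which the next
theorem depends. The completions of ordinary locally algebraic principal series
were determined by Breuil and Emerton \cite{BE}.

\subsection{Link with the classical correspondence and extension of a theorem of Colmez}
We now turn to $\Pi^{\alg}$ itself, for $\Pi$ of supersingular type. By
Theorem~\ref{main} we may assume that $\V(\Pi)$ is regular. After decomposing and
twisting, all its factors have weights $0$ and $k\geq1$. Put
$K_n=\qp(\mu_{p^n})$, $K_\infty=\bigcup K_n$ and
$$D_{\crab}(V)=\bigcup_n(\mathbf B_{\cris}\otimes_{\qp}V)^{\mathrm{Gal}(\overline{\mathbf Q}_p/K_n)}
\subset K_\infty\otimes_{\qp}D_{\dR}(V).$$
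For $a\in\zp^*$, let $\sigma_a\in\Gamma=\mathrm{Gal}(K_\infty/\qp)$ be the element
with $\chi(\sigma_a)=a$.

\begin{theorem}\label{kirillov}
Let $\Pi\in\Rep$ be of supersingular type. Suppose that $V=\V(\Pi)$ is de Rham and
that each of its factors has weights $0$ and $k\geq 1$. Write
$\Pi^{\alg}=\mathrm{Sym}^{k-1}L^2\otimes\pi$ with $\pi$ smooth.

a) The Jacquet module $J(\pi)$ is functorially isomorphic to $D_{\crab}(V)$, with
$\mat{p^na}001$ acting as $\varphi^n\sigma_a$ for $n\in\mathbf Z$ and $a\in\zp^*$.

b) The representation $\pi$ has a Kirillov model, which consists of all functions
$$\kappa:\qp^*\to K_\infty\otimes_{\qp}\big(D_{\dR}(V)/\Fil^0\big)$$
such that $\kappa(ax)=\sigma_a\kappa(x)$ for $a\in\zp^*$, $\kappa(p^n)=0$ for
$n\ll0$, and, for some $d\in D_{\crab}(V)$, $\kappa(p^n)$ is the class of
$\varphi^n(d)$ for $n\gg0$.
\end{theorem}

For irreducible $V$ this is due to Colmez \cite[\S VI.5 and th.~VI.6.30]{Co1}. A
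version for first-order deformations is predicted in \cite[rem.~1.6]{Do}. The
theorem determines $\pi$ as a representation of $G$ (Corollary~\ref{Gstructure}).

As in \cite{Do}, an absolutely irreducible $V_0$ of dimension $2$ is
\emph{special} if it is potentially crystalline with distinct weights, and its
Weil--Deligne representation is a sum of two characters of ratio $|x|^{\pm1}$.
Part b) below answers the question of \Pas{} discussed in \cite[rem.~1.6]{Do}, in
the way expected there.

\begin{corollary}\label{exact}
a) Let $0\to\Pi'\to\Pi\to\Pi''\to0$ be exact in $\Rep$, with $\Pi$ a completion.
The cokernel of $\Pi^{\alg}\to(\Pi'')^{\alg}$ is finite-dimensional. It is zero if
no factor of $\V(\Pi)$ is special.

b) Let $\Pi\in\Rep$ be a self-extension of a supersingular $\Pi_0$ with
$\V(\Pi_0)$ special. Then
$0\to\Pi_0^{\alg}\to\Pi^{\alg}\to\Pi_0^{\alg}\to0$ is exact if and only if
$\V(\Pi)$ is potentially crystalline. These extensions form a line in the plane of
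self-extensions which are completions.
\end{corollary}

\subsection{Ingredients of the proof}
The results of \Pas{} and Tung \cite{PT} reduce us to finite length, and separate
the ordinary part from the part of supersingular type.

In the ordinary case (\S\ref{s:ord}), Emerton's ordinary parts show that
$\overline{\Pi^{\alg}}$ is an induced representation, up to finite-dimensional
pieces. The finite-dimensional quotient is then absorbed into a larger induced
representation, using the vanishing of $H^2(\SL_2(\qp),L)$.

In supersingular type (\S\ref{s:ss}) we use Colmez's Kirillov model, in the form
established in \cite{Do}. We follow the strategy of \cite{Do}: the Casimir element
detects the Hodge--Tate condition, and $(u^-)^k$ detects the de Rham condition. We
identify $(u^-)^k$ with Fontaine's operator \cite{Fo} by an identity in the
enveloping algebra. Pan \cite{Pan} makes a similar identification in completed
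cohomology.

For Theorem~\ref{kirillov} (\S\ref{s:jac}), we lift a vector of $\pi$ to
$\mathbf B_{\cris}\otimes V$ and correct the lift by a geometric series in
$\varphi$. This embeds $J(\pi)$ in $D_{\crab}(V)$. Surjectivity is a dimension
count, except in the special case, where it uses a deformation of higher order.

\subsection{Notation}
Let $B=\TT U$ be the upper Borel subgroup, with $\TT$ the diagonal torus, and let
$Z$ be the centre of $G$. Put $n(b)=\mat1b01$, $U_0=n(\zp)$ and $\tau=\mat p001$.
Induction and Jacquet modules $J(\pi)=\pi/\pi(U)$ are not normalised. Class field
theory is normalised so that $\chi$ corresponds to $x|x|$. Lengths are denoted by
$\ell$, and subrepresentations of Banach representations are closed.

The formation of $\Pi^{\alg}$, of its closure, of $F(\Pi)$, of $\V(\Pi)$ and of
$V^{\reg}$ commutes with finite extensions of $L$. When dealing with an object of
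finite length we thus enlarge $L$ so that its factors, and those of its locally
algebraic vectors and their Jacquet modules, are absolutely irreducible. References
to \cite{Do} use the numbering of the February 2013 arXiv version, and references
to \cite{CD} use the arXiv numbering.

\section{Reminders and complements}

This section states the results that we import and records two elementary lemmas.
All of them hold for every $p$.

\subsection{Colmez's functor}
By \cite[cor.~1.5]{CDP}, the objects of $\Rep$ are residually of finite length, so
$\Rep$ is the category studied in \cite{CD,Do}. A finite-dimensional object is
trivial on $\SL_2(\qp)$. It is semisimple, since $Z\,\SL_2(\qp)$ has finite index
in $G$. Through the determinant, we view it as a representation of $\qp^*$ and
of $\Gal$.

\begin{theorem}\label{dict}
a) \cite[th.~0.8]{CD} On $\Rep$, the functor $\V$ is exact and kills exactly the
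finite-dimensional objects. It is fully faithful on the quotient category, and its
essential image is stable under subquotients. In particular, if $F(\Pi')=0$, every
map $\V(\Pi')\to\V(\Pi)$ comes from a map $\Pi'\to\Pi/\Pi^{\SL_2(\qp)}$.

b) \cite[cor.~0.4]{CD} The functor $\Pi\mapsto\Pi^{\an}$ of locally analytic
vectors is fully faithful on $\Rep$.

c) \cite[th.~1.2]{PT} For $g\in\Gal$, the operator $s(g)=g+\delta\chi(g)g^{-1}$ on
$\V(\Pi)$ commutes with $\Gal$.

d) \cite[\S1 and \S6]{PT} Let $\Pi_0$ be supersingular. Let $V^{\univ}$ be the
universal deformation of $V_0=\V(\Pi_0)$ with determinant $\delta\chi$, over the
complete local $L$-algebra $R$. The objects all of whose factors are $\Pi_0$ form a
direct factor of $\Rep$. There is an equivalence $m\mapsto\Pi(m)$ from finite
length $R$-modules to this factor, with $\V(\Pi(m))=m\otimes_RV^{\univ}$.
\end{theorem}

By d), every object of $\Rep$ is the direct sum of an ordinary object and finitely
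many objects of the form $\Pi(m)$.

\subsection{Principal series}\label{ss:ps}
Let $V$ be a finite-dimensional abelian representation of $\Gal$, that is, a
unitary representation of $\qp^*$. It is de Rham if and only if it is locally
algebraic. Let $V_\TT$ be the space $V$, with $\mat a00d$ acting by
$\delta(a)\,(V\otimes\chi^{-1})(d/a)$. Every finite-dimensional unitary
representation of $\TT$ on which $Z$ acts by $\delta$ has this form. Put
$$I(V)=\Ind_B^G(V_\TT)^{\mathrm{cont}}.$$

The functor $I$ is exact, and $\V(I(V))=V$ functorially. This is Colmez's
computation for principal series \cite[\S IV.4]{Co1}, with coefficients; see also
\cite{Br2}. Indeed, the functions supported on $B\mat0110U_0$ form the space
$\mathscr C(\zp,V_\TT)$, whose dual generates the $(\varphi,\Gamma)$-module of
$V^*\otimes\chi$.

For a character $\mu$, the representation $I(\mu)$ is irreducible unless
$\mu=\eta\chi$ with $\eta^2=\delta$. In that case it is a non-split extension
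$$0\to\eta\circ\det\to I(\eta\chi)\to\hSt\otimes(\eta\circ\det)\to0.$$
By d\'evissage, $F(I(V))=0$ for all $V$. If $F\in\Rep$ is finite-dimensional, then
$I(F\otimes\chi)=\mathscr C(\mathbf P^1(\qp),L)\otimes F$, which contains $F$.

\subsection{Locally algebraic vectors}
The functor $\Pi\mapsto\Pi^{\alg}$ is left exact. We have
$\Pi^{\alg}=\bigoplus_WW\otimes\pi_W$, where $W$ runs over the irreducible
algebraic representations and $\pi_W$ is smooth. On $U_0$-invariant vectors we have
the Hecke operator $\Hk=\sum_{i=0}^{p-1}\mat pi01$.

\begin{lemma}\label{lift}
Let $\Pi\in\Ban$ and let $F'\subset\Pi$ be a finite-dimensional subrepresentation.
Then $\Pi^{\alg}\to(\Pi/F')^{\alg}$ is surjective.
\end{lemma}

\begin{proof}
Let $E$ be the $\GL_2(\zp)$-span of a locally algebraic vector of $\Pi/F'$, and let
$E'$ be its preimage in $\Pi$. Then $E'$ is finite-dimensional and has a central
character, so it is a semisimple $\mathfrak{gl}_2$-module. Hence $E'\to E$ has a
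section which is equivariant for an open subgroup.
\end{proof}

\begin{lemma}\label{psalg}
a) If $\Pi$ is irreducible and ordinary, then $\Pi^{\alg}$ is zero or irreducible.
If $\Pi^{\alg}$ is infinite-dimensional, then $\Hk$ has a unit eigenvalue on
$(\Pi^{\alg})^{U_0}$.

b) Let $V$ be abelian and regular, and let $\Pi$ be a subquotient of $I(V)$. Then
$\ell(\Pi^{\alg})=\ell(\Pi)$, and $\Pi$ is a completion.
\end{lemma}

\begin{proof}
a) The space $I(\mu)^{\alg}$ consists of the locally polynomial functions in
$I(\mu)$. It is nonzero exactly when $\mu$ has an integral weight $b$ with
$b>a:=w(\delta)+1-b$, that is, when $\mu$ is regular. It is then equal to
$$(\mathrm{Sym}^{b-a-1}\otimes{\det}^a)\otimes\Ind_B^G(\mu_1\otimes\mu_2)^{\sm},
\quad\text{where }\mu_\TT=x^a\mu_1\otimes x^{b-1}\mu_2.$$
The smooth induction is reducible only if $\mu_1/\mu_2\in\{1,|x|^2\}$. By
unitarity, $(\mu_1/\mu_2)(p)$ has valuation $b-a-1\geq0$. So the smooth induction
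is reducible exactly when $I(\mu)$ is, and both then have length $2$.
Lemma~\ref{lift} takes care of the twists of $\hSt$. Finally, the characteristic
function of $\zp$ in $\mathscr C(\zp,\mu_\TT)$ is locally algebraic when $\mu$ is
regular. It is an eigenvector of $\Hk$ with eigenvalue $(\mu\chi^{-1})(p)$, and its
image in the irreducible quotient of $I(\mu)$ is nonzero.

b) By a) and left exactness, $\ell(X^{\alg})\leq\ell(X)$ for every ordinary $X$,
and equality for $X$ implies equality for its subquotients. Decompose $V$ by
weights. For the part of weight $b$, the representation $V_\TT$ is
$x^a\otimes x^{b-1}$ times a smooth representation $E$, and $I(V)^{\alg}$ contains
$(\mathrm{Sym}^{b-a-1}\otimes\det^a)\otimes\Ind_B^G(E)^{\sm}$. So equality holds
for $I(V)$, and hence for $\Pi$. The inequality for $X=\overline{\Pi^{\alg}}$ now
gives $X=\Pi$.
\end{proof}

For supersingular representations we use the following theorem. See
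\cite[th.~0.20, VI.6.30, VI.6.50]{Co1}, \cite[th.~1.3]{CDP} and, for the special
case, \cite{Co2} as recalled in \cite[prop.~1.5]{Do}.

\begin{theorem}[Colmez]\label{irr}
Let $\Pi_0$ be supersingular and let $V_0=\V(\Pi_0)$. Then $\Pi_0^{\alg}\ne0$ if
and only if $V_0$ is regular. If $V_0$ is regular with weights $0$ and $k\geq 1$,
then $\Pi_0^{\alg}=\mathrm{Sym}^{k-1}L^2\otimes\pi_0$, where $\pi_0$ is

$\bullet$ irreducible supercuspidal, if $D_{\crab}(V_0)=0$;

$\bullet$ a twist of the smooth Steinberg representation $\St$, if
$\dim D_{\crab}(V_0)=1$;

$\bullet$ an irreducible principal series, if $\dim D_{\crab}(V_0)=2$ and $V_0$ is
not special;

$\bullet$ a non-split extension of a character $\eta\circ\det$ by
$\St\otimes(\eta\circ\det)$, if $V_0$ is special.
\end{theorem}

In particular, $\Pi^{\alg}$ has finite length for every $\Pi\in\Rep$.

\section{Ordinary representations}\label{s:ord}

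In this section we prove Theorem~\ref{main} for ordinary objects of $\Rep$.

\subsection{Ordinary vectors}
Let $\sigma=\bigoplus W\otimes\pi_W$ be locally algebraic of finite length, so that
$\sigma^{U_0}=\bigoplus W^U\otimes\pi_W^{U_0}$. By Casselman's canonical lifting
\cite[\S4.3]{Em1}, this space is the direct sum of two $\Hk$-stable subspaces. On
the first, $\Hk$ is locally nilpotent. The second maps isomorphically onto
$\bigoplus W^U\otimes J(\pi_W)$, with $\Hk$ corresponding to $p\tau$. Let
$\ord(\sigma)$ be the sum of the generalised eigenspaces of $\Hk$ for the unit
eigenvalues. It is finite-dimensional and exact in $\sigma$.

\begin{lemma}\label{adj}
Let $\Pi\in\Rep$. There are a regular abelian $V$ and a map $f:I(V)\to\Pi$, with
finite-dimensional kernel, whose image contains $\ord(\Pi^{\alg})$. If $\Pi$ is
ordinary, the image of $f$ is a subspace of finite codimension of
$\overline{\Pi^{\alg}}$.
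\end{lemma}

\begin{proof}
Put $E=\ord(\Pi^{\alg})$. Let $Z$ and $\TT\cap\GL_2(\zp)$ act naturally on $E$, and
let $\tau$ act by $\Hk$. This makes $E$ a unitary representation of $\TT$, contained
in Emerton's $\Ord_B(\Pi)$. Let $\bar B$ be the lower Borel subgroup. The adjunction
$$\Hom_G\big(\Ind_{\bar B}^G(E)^{\mathrm{cont}},\Pi\big)=\Hom_\TT(E,\Ord_B(\Pi))$$
of \cite[th.~4.4.6]{Em2}, which is induced by the functor $\Ord_B$, gives a map $f$
whose image contains $E$. The representation $E$ is locally algebraic, and its
weights are highest weights of algebraic representations. Conjugation by $\mat0110$
therefore identifies the source of $f$ with $I(V)$, where $V$ is regular.

Let $V'=\V(\ker f)\subset V$. The restriction of $f$ to $I(V')$ is killed by $\V$,
so it has finite-dimensional image, so it is zero. But this restriction is adjoint to
the inclusion of the subspace of $E$ corresponding to $V'$. Hence $V'=0$, and
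$\ker f$ is finite-dimensional.

The image of $f$ lies in $\overline{\Pi^{\alg}}$ by Lemma~\ref{psalg} b). The image
$\sigma$ of $\Pi^{\alg}$ in $\mathrm{coker}f$ satisfies $\ord(\sigma)=0$. If $\Pi$
is ordinary, Lemma~\ref{psalg} a) shows that all factors of $\sigma$ are
finite-dimensional, which gives the last assertion.
\end{proof}

\subsection{The closure of $\Pi^{\alg}$}

\begin{lemma}\label{abelian}
If $\Pi$ is ordinary, then $\V(\Pi)^{\reg}$ is abelian.
\end{lemma}

\begin{proof}
The factors of $\V(\Pi)^{\reg}$ are characters. On a factor $\mu$, the operator
$s(g)$ of Theorem~\ref{dict} c) acts by $\mu(g)+\mu'(g)$, where
$\mu'=\delta\chi\mu^{-1}$. By regularity, $\mu$ has larger weight than $\mu'$. So
the function $\mu+\mu'$ determines $\mu$, by linear independence of characters.
After decomposing under the commuting operators $s(g)$, we may assume that all
factors equal $\mu$.

Suppose that $\mu(g)\ne\mu'(g)$. Then $x\mapsto x+\delta\chi(g)/x$ has nonzero
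derivative at $\mu(g)$, the only eigenvalue of $g$. So $g$ acts as a polynomial in
$s(g)$, and its action commutes with $\Gal$. Such elements $g$ form the complement
of a proper subgroup, so they generate $\Gal$.
\end{proof}

\begin{proposition}\label{orddense}
If $\Pi$ is ordinary, then $\V(\overline{\Pi^{\alg}})=\V(\Pi)^{\reg}$.
\end{proposition}

\begin{proof}
The left side is regular by Lemma~\ref{adj}. Conversely, $V=\V(\Pi)^{\reg}$ is
abelian, and its inclusion in $\V(\Pi)$ comes from a map
$I(V)\to\Pi/\Pi^{\SL_2(\qp)}$, by Theorem~\ref{dict} a). By Lemmas~\ref{psalg} b)
and~\ref{lift}, the image of this map lies in the image of
$\overline{\Pi^{\alg}}$. Applying $\V$ gives the result.
\end{proof}

\subsection{Finite-dimensional quotients}

\begin{proposition}\label{plus}
Let $\Pi$ be ordinary, with $V=\V(\Pi)$ regular, and put $F=F(\Pi)$.

a) There are an abelian extension $0\to V\to V^+\to F\otimes\chi\to0$ and a
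finite-dimensional subrepresentation $F'\subset I(V)$ such that
$\Pi\simeq\widetilde\Pi/F'$, where $\widetilde\Pi\subset I(V^+)$ is the preimage of
$F\subset I(F\otimes\chi)$. Thus $\Pi^+=I(V^+)/F'$ is an extension of
$\hSt\otimes F$ by $\Pi$, with $F(\Pi^+)=0$ and $\V(\Pi^+)=V^+$.

b) For any such presentation, $\Pi$ is a completion if and only if $V^+$ is de Rham.
In that case $V^+$ is regular.
\end{proposition}

\begin{proof}
a) By Proposition~\ref{orddense}, the map $f$ of Lemma~\ref{adj} has
finite-dimensional kernel $F'$ and finite-dimensional cokernel. So its source is
$I(V)$. Its image has no finite-dimensional quotient, so it is the kernel of
$\Pi\to F$. Thus $\Pi$ defines a class in the continuous cohomology group
$H^1(G/Z,\Hom_L(F,I(V)/F'))$.

The obstruction to lifting this class to $H^1(G/Z,\Hom_L(F,I(V)))$ lies in
$H^2(G/Z,\Hom_L(F,F'))$. This group is zero. Indeed, $\SL_2(\qp)\to G/Z$ has finite
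kernel and open image of finite index, $\SL_2(\qp)$ acts trivially on the
coefficients, and $H^2(\SL_2(\qp),L)=H^2(\mathfrak{sl}_2,L)=0$ by \cite{CW}. We
obtain a continuous extension $0\to I(V)\to\widetilde\Pi\to F\to0$, with central
character $\delta$, such that $\widetilde\Pi/F'=\Pi$.

Let $I_0$ be the kernel of the evaluation map $I(V)\to V_\TT$ at $1$. Then
$E=\widetilde\Pi/I_0$ is a representation of $B$, and an extension of $F$ by
$V_\TT$. On it, $n(b)$ acts by $1+b\lambda$ for some $\lambda\in\Hom_L(F,V_\TT)$,
and $\tau\lambda\tau^{-1}=p\lambda$. The eigenvalues of $\tau$ on $F$ and on $V_\TT$
are units, so $\lambda=0$. Hence $E$ is a representation of $\TT$. It is unitary
because its factors are, so $E=V^+_\TT$ for an extension $V^+$ as in the statement.
Frobenius reciprocity gives a map $\widetilde\Pi\to I(V^+)$. It induces the identity
on $I(V)$ and the natural inclusion $F\subset I(F\otimes\chi)$ on the quotients.
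This proves a).

b) The weight of $F\otimes\chi$ is $\frac{w(\delta)}2+1$. So if $V^+$ is de Rham it
is regular, and $\Pi$ is a completion by Lemma~\ref{psalg} b).

Conversely, let $\Pi$ be a completion. Then $\Pi^{\alg}$ maps onto $F$, and so does
$\widetilde\Pi^{\alg}$, by Lemma~\ref{lift}. Also $I(V)^{\alg}$ is dense in $I(V)$,
so it maps onto $V_\TT$. Evaluation at $1$ is therefore a $\TT$-equivariant
surjection $\widetilde\Pi^{\alg}\to V^+_\TT$. Hence $V^+$ is locally algebraic.
\end{proof}

\begin{remark}\label{breuil}
Take $\delta=1$ and a nonzero continuous homomorphism $\lambda:\qp^*\to L$. Let
$V^+=\chi\otimes\mat1\lambda01$ and $F=F'=L$. The corresponding
$\Pi_\lambda=\widetilde\Pi/F'$ is one of Breuil's extensions of the trivial
representation by $\hSt$ \cite{Br1}. We have $\V(\Pi_\lambda)=\chi$ for all
$\lambda$. By b), $\Pi_\lambda$ is a completion exactly when $\lambda$ is a multiple
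of $v_p$.
\end{remark}

\section{Representations of supersingular type}\label{s:ss}

In this section and the next, $\Pi_0$ is supersingular and $V_0=\V(\Pi_0)$ is de
Rham with weights $0$ and $k\geq1$, so that $w(\delta)=k-1$. We take $\Pi=\Pi(m)$
and $V=\V(\Pi)$ as in Theorem~\ref{dict} d). We show that $\Pi$ is a completion if
and only if $V$ is de Rham.

In $\mathfrak{gl}_2$, put $a^+=\mat1000$, $u^+=\mat0100$, $u^-=\mat0010$ and
$h=\mat100{-1}$. Let $W=\mathrm{Sym}^{k-1}L^2$, let $w_0\in W$ be a nonzero vector
fixed by $\mat{\qp^*}001$, and put $w_i=(u^+)^iw_0$. By Theorem~\ref{irr} and
d\'evissage, $\Pi^{\alg}=W\otimes\pi$, where $\pi$ is smooth of finite length and
its factors are among those of $\pi_0$.

\subsection{The Kirillov model}
Fix a compatible system $\varepsilon$ of primitive $p^n$-th roots of unity, also
viewed as a character $\qp/\zp\to\mu_{p^\infty}$. Put $T=[\varepsilon]-1$ and
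$t=\log(1+T)$. Let $\tilde D^+$, $\tilde D$, $\tilde D^+_{\dif}$ and
$\tilde D_{\dif}$ be the spaces $(\mathbf B\otimes_{\qp}V)^{\ker\chi}$, for
$\mathbf B$ equal to $\tilde{\mathbf B}^+=W(O_{\mathbf C_p}^\flat)[\frac1p]$,
$\tilde{\mathbf B}=W(\mathbf C_p^\flat)[\frac1p]$, $\mathbf B^+_{\dR}$ and
$\mathbf B_{\dR}$ respectively.

For $n$ large, let $D^+_{\dif,n}\subset\tilde D^+_{\dif}$ be Fontaine's
$K_n[[t]]$-module and let $D_{\dif,n}=D^+_{\dif,n}[\frac1t]$. Let $\nabla$ be the
derivative of the action of $\Gamma$. It induces the Sen operator $\Theta$ on
$D_{\Sen}=\bigcup_nD^+_{\dif,n}/t$. Put
$$M=M(V)=\bigcup_nD_{\dif,n}/D^+_{\dif,n}.$$
For a $\Gamma$-stable subspace $M'\subset M$, let $\K(M')$ be the space of compactly
supported functions $\phi:\qp^*\to M'$ such that $\phi(ax)=\sigma_a\phi(x)$ for
$a\in\zp^*$. The next statement collects
\cite[th.~2.2, prop.~4.1, 4.6, 4.8, 4.10, lemma~4.11, th.~5.3]{Do}, none of which
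restricts $p$.

\begin{theorem}\label{model}
There is a functorial isomorphism $\Pi\simeq\tilde D/\tilde D^+$, under which
$\mat{p^na}b01$ acts by $[\varepsilon^b]\varphi^n\sigma_a$. Let $v\in\Pi$ be killed
by $(n(p^r)-1)^s$ for some $r,s\geq0$, and let
$z\in\varphi^r(T)^{-s}\tilde D^+$ be a lift of $v$. Define
$\phi_v:\qp^*\to\tilde D_{\dif}/\tilde D_{\dif}^+$ by
$\phi_v(p^na)=\sigma_a\varphi^n(z)$.

a) The function $\phi_v$ determines $v$ and vanishes for $|x|\gg0$. For
$g=\mat ab01$ with $a\in\qp^*$, we have
$\phi_{gv}(x)=\varepsilon(bx)e^{tbx}\phi_v(ax)$.

b) If $\phi_v$ has compact support in $\qp^*$, then
$z\in(\varphi^i(T)/\varphi^j(T))^{s'}\tilde D^+$ for some integers $i\leq j$ and
$s'\geq0$.

c) The space of $\Gamma$-finite vectors of $\tilde D_{\dif}/\tilde D_{\dif}^+$ is
$M$. Every element of $\K(M)$ is of the form $\phi_v$ with $v\in\Pi^{\an}$.
\end{theorem}

We regard $\K(M)$ as a subspace of $\Pi^{\an}$. Differentiating the formula in a)
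gives
\begin{equation}\label{lie}
(u^+\phi)(x)=xt\,\phi(x),\qquad(a^+\phi)(x)=\nabla\phi(x).
\end{equation}
These formulas hold on $\K(M)$, and also for the functions attached to locally
algebraic vectors, which take values in $M$ by c).

\subsection{The Casimir element}
Let $C=u^+u^-+u^-u^++\frac12h^2$. On $\Pi^{\an}$ we have $h=2a^+-k+1$, and so
\begin{equation}\label{cas}
4u^-u^+=2C+1-(2a^++2-k)^2.
\end{equation}

\begin{lemma}\label{HT}
The representation $V$ is Hodge--Tate if and only if $2C+1=k^2$ on $\Pi^{\an}$. This
holds if $\Pi$ is a completion.
\end{lemma}

\begin{proof}
By Theorem~\ref{dict} b), $C$ is the restriction of some $c\in\End_G(\Pi)$. By
functoriality, $c$ acts on $\K(M)$ through the action of $\V(c)$ on $M$. Apply
\eqref{cas} to $\K(t^{-1}D_{\Sen})$, on which $u^+=0$ and $a^+=\Theta-1$. We get
$$\V(2c+1-k^2)=4\Theta(\Theta-k)\quad\text{on }D_{\Sen}.$$
The right side vanishes exactly when $V$ is Hodge--Tate. Since $D_{\Sen}\circ\V$ is
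faithful on objects of supersingular type, the first assertion follows. The second
holds because $2c+1=k^2$ on $W\otimes\pi$.
\end{proof}

\subsection{Fontaine's operator}
Assume that $V$ is Hodge--Tate. Put $H_i(V)=D_{\Sen}^{\Gamma=\chi^i}$, so that
$D_{\Sen}^{\Theta=i}=K_\infty\otimes_{\qp}H_i(V)$. Let $M_i$ be the generalised
eigenspace of $\nabla$ on $M$ for the eigenvalue $i$. The graded pieces of $M$ are
the $t^{-j}D_{\Sen}$ for $j\geq1$, and $\nabla$ is semisimple on them, with
eigenvalues $-j$ and $k-j$. Hence $M_{k-1}=t^{-1}D_{\Sen}^{\Theta=k}$, and we have an
exact sequence
$$0\to t^{-1}D_{\Sen}^{\Theta=0}\to M_{-1}\xrightarrow{\ t^k\ }M_{k-1}\to0.$$
Define $\nu:M_{k-1}\to t^{-1}D_{\Sen}^{\Theta=0}$ by $\nu(t^ky)=(\nabla+1)y$. This
map is $K_\infty$-linear and satisfies $\nu\sigma_a=a^k\sigma_a\nu$. It therefore
comes from a functorial map $H_k(V)\to H_0(V)$.

\begin{lemma}\label{nu}
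a) The representation $V$ is de Rham if and only if $\nu=0$.

b) We have $\K(M_{k-1})\cap\Pi^{\alg}=\K(\ker\nu)$.
\end{lemma}

\begin{proof}
a) This is Fontaine's criterion \cite{Fo}, and we recall the argument. If $V$ is de
Rham, then $D_{\dif,n}=K_n((t))\otimes D_{\dR}(V)$, so $\nabla$ is semisimple on $M$.
Conversely, if $\nu=0$, then $\nabla+1$ kills $M_{-1}$, which has dimension
$\dim_{\qp}V$ over $K_\infty$. The operator $\nabla+1$ is bijective on
$D^+_{\dif,n}$. So for $n$ large, a basis of $M_{-1}$ lifts to elements
$y\in D_{\dif,n}$ with $\nabla(ty)=0$. The elements $ty$ are independent over
$K_\infty$ and fixed by an open subgroup of $\Gamma$. Hence $V$ is de Rham.

b) By \eqref{lie}, an element $\phi\in\K(M_{k-1})$ is a locally analytic highest
weight vector, of the same weight as $w_{k-1}$. It is thus locally algebraic if and
only if $(u^-)^k\phi=0$. Since $t^k:M_{-1}\to M_{k-1}$ is onto, we can write
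$\phi=(u^+)^k\psi$ with $\psi\in\K(M_{-1})$. By \eqref{cas} and Lemma~\ref{HT}, we
have $u^-u^+=(a^++1)(k-1-a^+)$. As $a^+u^+=u^+(a^++1)$, this gives
$$(u^-)^k(u^+)^k=\prod_{j=1}^k(a^++j)(k-j-a^+).$$
The polynomial on the right has a simple root at $-1$, and $(a^++1)^2\psi=0$. So
$(u^-)^k\phi$ is a nonzero constant times $(a^++1)\psi$, which is the function
$x\mapsto x^{-k}\nu(\phi(x))$.
\end{proof}

\subsection{A density result}

\begin{proposition}\label{ssdense}
The representation $\Pi$ is a completion if and only if $V$ is de Rham.
\end{proposition}

\begin{proof}
Let $V$ be de Rham, and put $V''=\V(\Pi/\overline{\Pi^{\alg}})$. By Lemma~\ref{nu},
$\K(M_{k-1}(V))\subset\Pi^{\alg}$. So the surjection $M_{k-1}(V)\to M_{k-1}(V'')$ is
zero. Every factor of $V''$ has $k$ as a weight, so $V''=0$. Hence $\Pi$ is a
completion.

Conversely, let $\Pi=\Pi(m)$ be a completion, and put $A=R/\mathrm{Ann}(m)$. Every
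finite $A$-module $m'$ is a subquotient of a power of $m$. So
$m'\otimes V^{\univ}$ is Hodge--Tate, by Lemma~\ref{HT}. For $i=0,k$, the functor
$m'\mapsto H_i(m'\otimes V^{\univ})$ is exact and $A$-linear, and it sends $L$ to a
line. It is therefore the tensor product with a free $A$-module of rank one. After
choosing bases, $\nu$ becomes multiplication by an element $\nu_A\in A$. Hence
$\ker\nu=M_{k-1}(\V(\Pi'))$, where $\Pi'=\Pi(m[\nu_A])$ and $m[\nu_A]$ is the kernel
of $\nu_A$ on $m$.

Let $v\in\pi$ and $b\in\qp$. The function $\phi$ attached to $w_{k-1}\otimes v$ takes
values in $M_{k-1}$, which is killed by $t$. So the function attached to
$w_{k-1}\otimes(n(b)-1)v$ is $(\varepsilon(bx)-1)\phi(x)$. It has compact support,
so it lies in $\K(\ker\nu)\subset\Pi'$, by Lemma~\ref{nu} b). The image of
$\Pi^{\alg}$ in $\Pi/\Pi'$ is thus $W\otimes\pi''$, where $U$ acts trivially on
$\pi''$. Such a $\pi''$ is finite-dimensional. It is zero, because $\Pi/\Pi'$ is of
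supersingular type. By density $\Pi'=\Pi$, so $\nu=0$ and $V$ is de Rham.
\end{proof}

\section{Study of the Jacquet module}\label{s:jac}

We keep the notation of \S\ref{s:ss} and assume that $V$ is de Rham. Our aim is to
identify $J(\pi)$ with $D_{\crab}(V)$.

\subsection{Functions with compact support}
For $0\leq i<k$ we have $M_i=t^iK_\infty\otimes(D_{\dR}(V)/\Fil^0)$. For $v\in\pi$,
put $\kappa_v=\phi_{w_0\otimes v}$. By \eqref{lie}, this function takes values in
$M_0$, and $\phi_{w_i\otimes v}=(xt)^i\kappa_v$. Since
$w_0\otimes n(b)v=e^{-bu^+}n(b)(w_0\otimes v)$, we get the usual Kirillov formula
$$\kappa_{gv}(x)=\varepsilon(bx)\kappa_v(ax)\quad\text{for }g=\mat ab01.$$

\begin{lemma}\label{compact}
The map $v\mapsto\kappa_v$ identifies $\pi(U)$ with $\K(M_0)$. In particular
$\pi(U)$ is exact in $m$, and $\pi$ has exactly $\dim m$ infinite-dimensional
factors.
\end{lemma}

\begin{proof}
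The Kirillov formula shows that $\pi(U)$ maps into $\K(M_0)$. Let $\kappa\in\K(M_0)$.
By Lemma~\ref{nu}, $(xt)^{k-1}\kappa$ is a locally algebraic highest weight vector.
So it equals $w_{k-1}\otimes v$ for some $v\in\pi$, and then $\kappa=\kappa_v$.
Averaging $v$ over $n(p^{-j}\zp)$ multiplies $\kappa_v$ by the characteristic function
of $p^j\zp$. This gives $0$ for $j$ large, so $v\in\pi(U)$.

The space $\K(M_0)$ is exact in $m$. So a surjection $m\to m''$ induces a map
$\pi\to\pi''$ with finite-dimensional cokernel. The last assertion follows from
Theorem~\ref{irr}, by induction on $\dim m$.
\end{proof}

\subsection{Construction of crystalline periods}

\begin{lemma}\label{slopes}
The eigenvalues of $\tau$ on $J(\pi)$ have negative valuation.
\end{lemma}

\begin{proof}
We may assume that $\pi=\pi_0$. Its central character sends $p$ to an element of
valuation $1-k$. If $\pi_0=\St\otimes(\eta\circ\det)$, the only eigenvalue is
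$\eta(p)/p$, of valuation $-(k+1)/2$.

Suppose now that $\pi_0$ has the same factors as
$\Ind_B^G(\mu_1\otimes\mu_2)^{\sm}$. The eigenvalues are $\mu_1(p)$ and
$\mu_2(p)/p$, and their valuations add up to $-k$. If $\alpha$ is one of them, then
$p^k\alpha$ is an eigenvalue of $\Hk$ on $\Pi_0^{U_0}$, so it is integral. It is not
a unit, by Lemma~\ref{adj}, since $\Pi_0$ is supersingular. So both valuations are
$>-k$, and hence both are negative.
\end{proof}

\begin{proposition}\label{period}
There is a functorial injection $d:J(\pi)\to D_{\crab}(V)$ which carries
$\mat{p^na}001$ to $\varphi^n\sigma_a$. For $v\in\pi$ and $n\gg0$, the value
$\kappa_v(p^n)$ is the class of $\varphi^n(d(v))$.
\end{proposition}

\begin{proof}
We use two facts about $\mathbf B_{\cris}$. First, $T$ divides $t$ in
$\mathbf B_{\cris}^+$, so $\varphi^r(T)$ is invertible in $\mathbf B_{\cris}$ for
$r\geq0$. Second, $\varphi^j(T)\in p^2\mathbf A_{\cris}$ for $j$ large. For such $j$,
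the quotient $\varphi^{j+1}(T)/\varphi^j(T)$ lies in $p(1+p\mathbf A_{\cris})$, so it
is a unit of $\mathbf B_{\cris}^+$.

Put $\mathscr B^+=\mathbf B^+_{\cris}\otimes_{\qp}V$. For $v\in\pi$, choose a lift
$z_v\in\varphi^r(T)^{-k}\tilde D^+$ of $w_0\otimes v$. By the first fact, $z_v$ lies
in $\mathbf B_{\cris}\otimes V$, and it is well defined modulo $\mathscr B^+$. The
second fact, Lemma~\ref{compact} and Theorem~\ref{model} b) give
\begin{equation}\label{reg}
v\in\pi(U)\ \Longrightarrow\ \varphi^n(z_v)\in\mathscr B^+\text{ for }n\gg0.
\end{equation}

Let $Q(X)=\det(1-X\tau^{-1}\mid J(\pi))$. By Lemma~\ref{slopes}, $Q$ has
coefficients in $O_L$ and is congruent to $1$ modulo the maximal ideal. Since
$\mathbf A_{\cris}$ is $p$-adically complete and stable under $\varphi$, a geometric
series shows that $Q(\varphi)$ is bijective on $\mathscr B^+$.

Let $v\in\pi$. Then $Q(\tau)v\in\pi(U)$, so $Q(\varphi)\varphi^n(z_v)\in\mathscr B^+$
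for $n\gg0$. For such $n$, the coset $\varphi^n(z_v)+\mathscr B^+$ contains a unique
element $d_n$ killed by $Q(\varphi)$. An open subgroup of $\mat{\zp^*}001$ fixes
$w_0\otimes v$. So this coset is stable under
$\mathrm{Gal}(\overline{\mathbf Q}_p/K_j)$ for some $j$. By uniqueness,
$d_n\in D_{\crab}(V)$ and $d_{n+1}=\varphi(d_n)$. As $\varphi$ is bijective on
$D_{\crab}(V)$, we can put $d(v)=\varphi^{-n}(d_n)$.

Uniqueness shows that $d$ is linear and equivariant. It is also functorial, because
$d_n$ does not change when $Q$ is multiplied by another polynomial congruent to $1$.
The formula for $\kappa_v(p^n)$ holds because
$\mathbf B_{\cris}^+\subset\mathbf B_{\dR}^+$. By \eqref{reg}, $d$ kills $\pi(U)$.
Conversely, if $d(v)=0$, then $\kappa_v$ has compact support, so $v\in\pi(U)$.
\end{proof}

\subsection{De Rham deformations of a special representation}
The de Rham condition is stable under subquotients and direct sums. So there is a
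quotient $R^{\dR}$ of $R$ whose finite length modules are exactly the $m$ such that
$m\otimes V^{\univ}$ is de Rham.

Suppose that $V_0$ is special. After a twist of finite order, the character $\eta$ of
Theorem~\ref{irr} is unramified. Put $\alpha=\eta(p)$. On the Jacquet modules of
$\eta\circ\det$ and of $\St\otimes(\eta\circ\det)$, the element $\tau$ acts by
$\alpha$ and by $\alpha/p$ respectively. By Proposition~\ref{period}, $V_0$ is
crystalline with Frobenius eigenvalues $\alpha$ and $\alpha/p$. The following
computation is standard.

\begin{lemma}\label{node}
We have $R^{\dR}=L[[X,Y]]/(XY)$. For a finite length $R^{\dR}$-module $m$, the
representation $V=m\otimes V^{\univ}$ is semistable, and
$D_{\mathrm{st}}(V)=me_1\oplus me_2$ with
$$\varphi e_1=\alpha(1+X)e_1,\quad\varphi e_2=\tfrac\alpha p(1+X)^{-1}e_2,\quad
Ne_1=Ye_2,\quad Ne_2=0.$$
In particular, $D_{\crab}(V)=m[Y]e_1\oplus me_2$.
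\end{lemma}

\begin{proof}
Consider a de Rham deformation of $V_0$ with determinant $\delta\chi$, over an
Artinian local $L$-algebra $A$. It is potentially semistable \cite{Be}. Inertia acts
on its $D_{\mathrm{pst}}$ unipotently and through a finite group, so the deformation
is semistable. Its $D_{\mathrm{st}}$ is the sum of two generalised eigenspaces $Ae_1$
and $Ae_2$ of $\varphi$, each free of rank one.

Both eigenvalues have negative valuation. By weak admissibility, the reduction of
$\Fil^0$ is therefore neither of the two eigenlines. We can thus arrange that
$\Fil^0=A(e_1+e_2)$, and this fixes $(e_1,e_2)$ up to a common unit. The condition on
the determinant and the relation $N\varphi=p\varphi N$ give the stated formulas, for
unique $X,Y\in\mathfrak m_A$. That relation is then equivalent to $XY=0$.

Conversely, these formulas define a successive extension of copies of
$D_{\mathrm{st}}(V_0)$. It is weakly admissible, hence admissible \cite{CF}.
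\end{proof}

\subsection{Surjectivity}

\begin{proposition}\label{onto}
The map $d:J(\pi)\to D_{\crab}(V)$ is bijective.
\end{proposition}

\begin{proof}
If $V_0$ is not special, then $\pi$ has $\dim m$ factors, all equal to $\pi_0$. By
Theorem~\ref{irr} and the left exactness of $D_{\crab}$,
$$\dim J(\pi)=\dim m\cdot\dim D_{\crab}(V_0)\geq\dim D_{\crab}(V),$$
which proves the claim.

Let $V_0$ be special, normalised as above. Write $J(\pi)=J_1\oplus J_2$ for the
generalised eigenspaces of $\tau$ with eigenvalues $\alpha$ and $\alpha/p$. Their
dimensions count the one-dimensional factors and the Steinberg factors of $\pi$
respectively. By Lemma~\ref{compact}, $d(J_2)=me_2$. Write $d(J_1)=m^\flat e_1$, so
that $m^\flat$ is a submodule of $m[Y]$. The functor $m\mapsto m^\flat$ is a left exact
subfunctor of the identity. Hence
\begin{equation}\label{flat}
(m')^\flat=m'\cap m^\flat\quad\text{for }m'\subset m.
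\end{equation}
We must show that $m^\flat=m[Y]$.

Take first $m=L[X]/X^{n+1}$ with $Y=0$, and let $r=\dim m^\flat$. In a
Jordan--H\"older series of $\pi$, the $r$ characters separate the Steinberg factors
into at most $r+1$ consecutive groups. Each group gives a semisimple subquotient,
because $\St$ has no smooth self-extension with a central character. So
$(\tau-\alpha/p)^{r+1}$ kills $J_2$. On $me_2$, the operator $\varphi-\alpha/p$ is a
unit times $X$. Hence $r\geq n$, and $m^\flat$ contains $Xm\simeq L[X]/X^n$.

By \eqref{flat}, we get $(L[X]/X^n)^\flat=L[X]/X^n$ for all $n$. For a general $m$,
the submodule $m[Y]$ is a direct sum of such modules. So $m^\flat\supset m[Y]$, by
\eqref{flat} again.
\end{proof}

Let $\TT$ act on $D_{\crab}(V)$ through the isomorphism $d$. Thus $\mat{p^na}001$
acts by $\varphi^n\sigma_a$, and $Z$ acts by $\delta x^{1-k}$.

\begin{corollary}\label{Gstructure}
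a) If $\pi_0$ is supercuspidal or a twist of $\St$, then
$\pi\simeq\pi_0^{\oplus\dim m}$.

b) If $\pi_0$ is an irreducible principal series, then
$\pi\oplus\pi\simeq\Ind_B^G(D_{\crab}(V))^{\sm}$.

c) If $V_0$ is special, then, in the notation of Lemma~\ref{node}, $\pi$ is the kernel
of the composite
$$\Ind_B^G(me_2)^{\sm}\to(m/m[Y])\otimes\pi_0\to(m/m[Y])\otimes(\eta\circ\det).$$
\end{corollary}

\begin{proof}
a) Such a $\pi_0$ has no smooth self-extension with a central character.

b) The representation $\Ind_B^G(J(\pi_0))^{\sm}$ has two factors, both equal to
$\pi_0$. By Frobenius reciprocity, $\dim\End_\TT(J(\pi_0))\leq2$. So some
$\tau_0\in\TT$ is not scalar on $J(\pi_0)$. The maps adjoint to $1$ and to $\tau_0$
give a functorial map $\pi\oplus\pi\to\Ind_B^G(J(\pi))^{\sm}$. It is bijective for
$\pi_0$, and hence in general by d\'evissage.

c) The first arrow is defined because $X$ kills $m/m[Y]$ and
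$\Ind_B^G(Le_2)^{\sm}\simeq\pi_0$. The projection $J(\pi)\to me_2$ gives a map
$\pi\to\Ind_B^G(me_2)^{\sm}$. Its kernel has no Steinberg factor, so it is
finite-dimensional, so it is zero. Counting factors shows that the cokernel has
dimension $\dim m/m[Y]$. Applied to $m[Y]$, this shows that $\pi$ contains
$\Ind_B^G(m[Y]e_2)^{\sm}$. The cokernel is thus a quotient of
$(m/m[Y])\otimes\pi_0$ of dimension $\dim m/m[Y]$, and there is only one such
quotient.
\end{proof}

\section{Proof of the main results}

We first put together the results in finite length, and then pass to arbitrary
admissible representations.

\subsection{Representations of finite length}\label{ss:fl}
Let $\Pi\in\Rep$, and decompose it using Theorem~\ref{dict} d). For the ordinary
summand, Theorem~\ref{main} a) is Proposition~\ref{orddense}. For a summand $\Pi(m)$
with $V_0$ not regular, both sides of a) are zero. If $V_0$ is regular, we twist by a
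power of $\chi\circ\det$ to reach the setting of \S\ref{s:ss}. By
Theorem~\ref{dict} a), the functor $\V$ matches the subrepresentations of $\Pi(m)$ with
those of $\V(\Pi(m))$. By Proposition~\ref{ssdense}, it matches the completions with the
regular ones, and so it matches the largest of each kind. This proves
Theorem~\ref{main} a) in finite length.

Theorem~\ref{list} follows from this, Proposition~\ref{plus} and
Lemma~\ref{psalg} b). If $\Pi$ is a completion, we obtain a $\Pi^+$ as in
Theorem~\ref{main} c) by applying Proposition~\ref{plus} to the ordinary summand. This
summand is defined over $L$, and so is the construction of $\Pi^+$.

Theorem~\ref{kirillov} follows from Lemma~\ref{compact} and Propositions~\ref{period}
and~\ref{onto}, applied to each summand $\Pi(m)$.

\begin{proof}[Proof of Corollary~\ref{exact}]
a) For the ordinary summand the map is onto, by the equality of lengths in
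Lemma~\ref{psalg} b). Consider a summand $\Pi(m)$, twisted as in \S\ref{s:ss}. By
Lemma~\ref{compact} and Proposition~\ref{onto}, the cokernel is
$$W\otimes\mathrm{coker}\big(D_{\crab}(\V(\Pi))\to D_{\crab}(\V(\Pi''))\big).$$
This is finite-dimensional. It is zero if $V_0$ is not special, because $\pi_0$ then has
no finite-dimensional factor.

b) Each of the two conditions implies that $\V(\Pi)$ is de Rham. So $\Pi=\Pi(m)$ for an
$R^{\dR}$-module $m$ of dimension $2$. By the formula above and Lemma~\ref{node}, the
sequence is exact if and only if $Ym=0$, that is, if and only if $N=0$. This condition
defines a line in the tangent plane of $L[[X,Y]]/(XY)$.
\end{proof}

\subsection{Admissible representations}\label{ss:adm}
Let $\Pi\in\Ban$. Its subrepresentations satisfy the descending chain condition, because
its dual is a noetherian module over the Iwasawa algebra of $\GL_2(\zp)$. So $F(\Pi)$
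exists.

Let $\Lambda$ be a $G$-stable unit ball in $\Pi$. Each $\Lambda/p^n$ is the union of its
subrepresentations of finite length \cite[th.~2.3.8]{Em2}. Extend $\V$ to such unions by
direct limits, and put
$$\V(\Pi)=\big(\varprojlim_n\V(\Lambda/p^n)\big)[1/p].$$
This is an exact functor to Banach representations of $\Gal$. If $\V(\Pi)=0$, then
$\SL_2(\qp)$ acts trivially on $\Lambda/p$, so $\Pi$ is finite-dimensional by
admissibility. If $\Pi$ is the closure of a directed union of subrepresentations $\Pi_i$,
then $\Lambda/p^n=\bigcup_i(\Lambda\cap\Pi_i)/p^n$. In that case $\V(\Pi)$ is the closure
of $\bigcup_i\V(\Pi_i)$.

\begin{lemma}\label{finite}
Every finite-dimensional subspace of $\Pi^{\alg}$ lies in a subrepresentation of finite
length. Every finite-dimensional subrepresentation of $\V(\Pi)$ lies in $\V(\Pi')$ for
some $\Pi'\subset\Pi$ of finite length.
\end{lemma}

\begin{proof}
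The socle of $\Lambda/p$ has finite length. After enlarging $L$ and passing to direct
summands, we may thus assume that $\Lambda/p$ lies in a single absolutely indecomposable
block. Let $R^{\mathrm{ps}}$ be the associated pseudodeformation ring with determinant
$\delta\chi$. It is a complete noetherian local $O_L$-algebra, topologically generated by
traces. We use the following facts from \cite[th.~1.1--1.3]{PT}:

$\bullet$ $R^{\mathrm{ps}}$ acts functorially on the objects of the block, and hence on
$\Pi$;

$\bullet$ the trace of $g\in\Gal$ acts on $\V(\Pi)$ by $s(g)$;

$\bullet$ the block is anti-equivalent to the category of compact modules over a finite
$R^{\mathrm{ps}}$-algebra.

Let $\mathfrak a\subset R^{\mathrm{ps}}[1/p]$ be an ideal of finite codimension. The
reduction of the unit ball of $\Pi[\mathfrak a]$ has a socle of finite length, and it is
killed by an open ideal of $R^{\mathrm{ps}}$. By the third fact it corresponds to a
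finitely generated module over a finite ring. So $\Pi[\mathfrak a]$ has finite length. By
exactness, $\V(\Pi[\mathfrak a])=\V(\Pi)[\mathfrak a]$.

It remains to see that each space in the statement lies in a finite-dimensional
$R^{\mathrm{ps}}$-stable space, since it is then killed by such an $\mathfrak a$. Let
$E\subset\Pi^{\alg}$ be finite-dimensional. We may assume that it is stable under
$\GL_2(\zp)$. It lies in the image of $E\otimes\Hom_{\GL_2(\zp)}(E,\Pi)$, which is stable
under $R^{\mathrm{ps}}$ and is finite-dimensional by admissibility. A finite-dimensional
subrepresentation of $\V(\Pi)$ is closed and stable under all the $s(g)$, so it is itself
stable under $R^{\mathrm{ps}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
a) Let $\Pi_i$ run over the subrepresentations of finite length of $\Pi$. By
Lemma~\ref{finite}, $\overline{\Pi^{\alg}}$ is the closure of
$\bigcup\overline{\Pi_i^{\alg}}$, and $\V(\Pi)^{\reg}$ is the closure of
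$\bigcup\V(\Pi_i)^{\reg}$. The result follows from \S\ref{ss:fl}.

b) By a), $\V(\Pi)$ is regular if and only if $\Pi/\overline{\Pi^{\alg}}$ is
finite-dimensional.

c) Let $\Pi$ be a completion. By Lemma~\ref{finite}, some completion $\Pi_1\subset\Pi$ of
finite length maps onto $F(\Pi)$. The surjection $F(\Pi_1)\to F(\Pi)$ splits. Replace
$\Pi_1$ by the preimage of the image of a splitting. It is still a completion, by
Theorem~\ref{list}, and now $F(\Pi_1)=F(\Pi)$. Let $\Pi_1^+$ be as in \S\ref{ss:fl}, and
form the pushout
$$\Pi^+=(\Pi\oplus\Pi_1^+)/\Pi_1.$$
This is an extension of $\hSt\otimes F(\Pi)$ by $\Pi$. It is a quotient of a completion,
so $\V(\Pi^+)$ is regular by a). A map from $\Pi^+$ to a finite-dimensional
representation vanishes on $\Pi_1^+$, hence on $\Pi_1$, hence on $\Pi$. So $F(\Pi^+)=0$.

Conversely, suppose that $\Pi^+$ exists. It is a completion by b). So it is the closure
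of a directed union of completions $E_i$ of finite length. Each $E_i\cap\Pi$ is a
completion by Theorem~\ref{list}, so it lies in $\Pi'=\overline{\Pi^{\alg}}$. As
$\Pi^+/\Pi$ has finite length, some $E_j$ maps onto it. For $E_i\supset E_j$ we have
$$E_i=E_j+(E_i\cap\Pi)\subset E_j+\Pi'.$$
The space $E_j+\Pi'$ is closed, by admissibility, so it equals $\Pi^+$. Hence
$\Pi=(E_j\cap\Pi)+\Pi'=\Pi'$.
\end{proof}

\subsection{Representations without a central character}
Let $u$ be a unipotent $G$-automorphism of an admissible unitary Banach representation
$\Pi_1$. Let $\Pi_1\langle u\rangle$ be the same space, with $g$ acting by
$u^{v_p(\det g)}g$. This action is unitary, because the powers of $u$ are bounded. It
agrees with the original action on $\GL_2(\zp)$, so it is admissible and has the same
locally algebraic vectors.

\begin{proposition}\label{nocentre}
Let $\Pi$ be any admissible unitary $L$-Banach representation of $G$.

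a) The space $\overline{\Pi^{\alg}}$ is the closure of the sum of the completions of
finite length contained in $\Pi$.

b) The representation $\Pi$ is a completion of finite length if and only if, over a
finite extension of $L$, it is a finite direct sum of representations
$\Pi_1\langle u\rangle$, where $\Pi_1$ is a completion of finite length with a central
character.
\end{proposition}

\begin{proof}
By admissibility, $\Pi^{\alg}$ is the directed union of its finite-dimensional $Z$-stable
subspaces $E$. Let $\Pi_E$ be the subrepresentation of $\Pi$ generated by such an $E$. It
is a completion, and $Z$ acts on it through the image $A$ of $L[Z]$ in $\End(E)$. After
enlarging $L$ and decomposing $E$, we may assume that $A$ is local with residue field $L$.

Then $Z$ acts by $\delta_1\theta$, where $\delta_1$ is a unitary character and $\theta$
takes values in $1+\mathfrak m_A$. The Lie algebra of $Z$ acts semisimply on $E$, so
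$\theta$ is smooth. The group $1+\mathfrak m_A$ is uniquely divisible. Hence $\theta$ is
unramified, and $\theta(p)=u^2$ for some $u\in1+\mathfrak m_A$. It follows that
$\Pi_E=\Pi_1\langle u\rangle$, where $\Pi_1$ has central character $\delta_1$ and is
generated by $E$. By Lemma~\ref{finite}, $\Pi_1$ is a completion of finite length.

Now let $\Pi_1$ be any representation with a central character, and let $u$ be any
unipotent automorphism of it. Then $u$ is a polynomial in $u^2$, hence in the action of
$p\in Z$ on $\Pi_1\langle u\rangle$. So every subrepresentation of
$\Pi_1\langle u\rangle$ is a subrepresentation of $\Pi_1$, and
$\Pi_1\langle u\rangle$ has finite length if $\Pi_1$ does. This proves a), and also the
sufficiency in b). For the necessity, note that a completion of finite length equals
$\Pi_E$ for some $E$.
\end{proof}

\end{document}
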